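\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ng}{\mathcal{N}_{g}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Existence of twisted modules for a strongly finitely generated
vertex operator (super)algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang has asserted that a grading-restricted vertex superalgebra $V$ has a
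nonzero, and hence an irreducible, lower-bounded generalized $g$-twisted
module for every automorphism $g$. An example of Han and Shen shows that
this is false, so there is no proof at full strength. We prove the
assertion when $V$ is a vertex operator superalgebra strongly generated by
finitely many elements of positive weight and the eigenvalues of $g$ have
absolute value $1$. The algebra need not be simple or $C_{2}$-cofinite, and
the automorphism need not be semisimple or of finite order. The proof shows
that without a twisted module, the graded trace of $g^{-1}$ on $V$ would
decay faster than a nonzero analytic function can.
\end{abstract}

\section{Introduction}

A vertex operator algebra $V$ is a module for itself, but an automorphism
$g$ of $V$ comes with no evident $g$-twisted module. For $g$ of finite
order, Dong, Li and Mason reduced the existence of such a module to the
nonvanishing of the twisted Zhu's algebra $A_{g}(V)$ in \cite{DLM1}. They
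proved this nonvanishing in \cite{DLM2} when $V$ is simple and
$C_{2}$-cofinite. Their theorem leaves out many algebras of interest,
including most affine vertex operator algebras at admissible levels. It
also leaves out the unipotent automorphisms coming from screening
operators.

The main theorem of Huang's paper \cite{H3} (Theorem 4.1, with its
consequences Corollary 4.6 and Theorem 4.7) asserts existence for every
grading-restricted vertex superalgebra and every automorphism. {\it That
statement is false.} Han and Shen \cite{HS} observed that the flip of
$U\oplus U$ has no nonzero twisted module, and pointed out the conflict with
\cite{H3}. A new proof therefore has to start from a new hypothesis.

In this paper we prove that an irreducible lower-bounded generalized
$g$-twisted $V$-module exists under three conditions: $V$ has a conformal
vector fixed by $g$, $V$ is strongly generated by finitely many elements of
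positive weight, and the eigenvalues of $g$ have absolute value $1$
(Theorem \ref{main}). The last condition holds for all automorphisms of
finite order and all unipotent ones. The example of Han and Shen shows that
even one generator of weight $0$ cannot be allowed. To our knowledge the
theorem has had no valid proof, even for $g$ of order $2$. We do not settle
the question for arbitrary simple $V$.

The idea is as follows. If there is no twisted module, then the Jacobi
identity expresses $1$ as a sum of products $ab$ of twisted modes, in which
$b$ lowers weights and $a$ raises them. Any such identity can be inserted
into the correlation functions on the torus with partition function
$Z(t)=\tr_{V}g^{-1}e^{-tL(0)}$. For small $t$ this torus contains a long
annulus with monodromy $g$, and moving $a$ and $b$ to its two ends gains a
factor $e^{-\epsilon/|t|}$. Doing this about $|t|^{-1/2}$ times makes $Z(t)$
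so small that it must vanish identically. But its constant term is $1$.

Inserting $g$ in a trace and exchanging the two cycles of the torus is the
strategy of \cite{DLM2}. There it is carried out with differential
equations, which come from $C_{2}$-cofiniteness. The iteration just
described replaces these equations, and it also makes $A_{g}(V)$
unnecessary. Estimates for genus-one traces under finite strong generation
appear in recent work on rationality by Liu \cite{L} and by Dong, Gao, Ren
and Zhu \cite{DGRZ}. We claim no priority for estimates of this kind, and we
prove the ones we need. Our construction by generators and relations is of
the same standard type as those in \cite{HY} and \cite{H2}, and we pass to an
irreducible quotient as in \cite{H3}. No result of \cite{H2} or \cite{H3} is
used.

Section 2 reviews twisted modules and gives the counterexample. In Section 3
we derive the expression for $1$ mentioned above. Section 4 contains the
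estimates for traces, and Section 5 applies them to genus-one correlation
functions. The existence theorem is proved in Section 6.

\section{Review of twisted modules and a counterexample}

In this section $V=\coprod_{n\in\Z/2}V_{(n)}$ is any grading-restricted
vertex superalgebra in the sense of \cite{H1}. Thus the parity $|v|$ is
$2\wt v$ modulo $2$. We write $Y(v,x)=\sum_{n}v_{n}x^{-n-1}$. An
automorphism has a Jordan decomposition $g=\sigma e^{2\pi i\Ng}$, where
$\sigma$ is a semisimple automorphism and $\Ng$ is a locally nilpotent
derivation commuting with $\sigma$. Let $V^{[m]}$ be the eigenspace of
$\sigma$ for $e^{2\pi im}$. A vector is {\it homogeneous} if it is an
eigenvector of both $L(0)$ and $\sigma$.

We describe a {\it lower-bounded generalized $g$-twisted $V$-module} through
the components of its vertex operators
$Y^{g}_{W}(v,x)=\sum_{m}(x^{-\Ng}v)(m)x^{-m-1}$. It is a $\Z_{2}$-graded
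space $W$ with operators $v(m)$ of parity $|v|$, defined for $v\in V^{[m]}$
and linear in $v$. They satisfy $v(m)w=0$ for $\Re(m)$ large (depending on
$v$ and $w$), $\one(m)=\delta_{m,-1}$, and the Jacobi identity
\begin{align}\label{jacobi}
\sum_{j\ge0}(-1)^{j}\binom{l}{j}&\Big(u(m+l-j)v(n+j)
-(-1)^{l+|u||v|}v(n+l-j)u(m+j)\Big)\nonumber\\
&=\sum_{j\ge0}\Big(\big(\tbinom{m+\Ng}{j}u\big)_{l+j}v\Big)(m+n-j)
\end{align}
for $u\in V^{[m]}$, $v\in V^{[n]}$ and $l\in\Z$. In addition, $W$ carries an
action of $g$ with $gv(m)=(gv)(m)g$, and operators $L_{W}(0)$ and
$L_{W}(-1)$ with the usual commutator formulas. It is the direct sum of the
joint generalized eigenspaces of $g$ and $L_{W}(0)$, and the real parts of
the eigenvalues of $L_{W}(0)$ are bounded below.

The identity (\ref{jacobi}) is due to Bakalov \cite{B}. It is equivalent to
the duality axiom used in \cite{H3}; see Section 2 of \cite{HY} and, for the
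signs, Section 3 of \cite{H1}. Taking $v=\one$, $l=-2$ and $n=0$ gives
\begin{equation}\label{derivative}
(L(-1)u)(m)=-((m+\Ng)u)(m-1).
\end{equation}

The following is Proposition 3.3 of \cite{HS}. We include their argument.

\begin{prop}\label{counter}
Let $U$ be a nonzero vertex operator algebra, let $V=U\oplus U$, and let $g$
exchange the summands. Then every $g$-twisted $V$-module is $0$.
\end{prop}
\pf
The vector $\eta=(\one_{U},-\one_{U})$ lies in $V^{[1/2]}$, and
$L(-1)\eta=0$. By (\ref{derivative}), $\eta(m)=0$ for all $m\in\frac12+\Z$.
Also $\eta_{-1}\eta=\one$ and $\eta_{j}\eta=0$ for $j\ge0$. So
(\ref{jacobi}) with $u=v=\eta$, $l=-1$ and $m=n=-\frac12$ reads
$0=\one(-1)=1_{W}$.
\epfv

\begin{rema}
{\rm The error in \cite{H3} is in the last step of the proof of Theorem 3.4.
That step takes for granted that the terms involving a generating field,
$L(0)$ or $L(-1)$ cannot all cancel in a nonzero linear combination of the
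defining relations.}
\end{rema}

From now on $V$ has a conformal vector $\omega$ fixed by $g$, and the
eigenvalues of $g$ have absolute value $1$. In particular, all the indices
$m$ above are real.

\section{A universal twisted module}

In this section we construct a module $\widehat{W}$ by generators and
relations, and record what its vanishing would mean.

Let $\mathcal{T}$ be the tensor algebra on symbols $v(m)$, for $m\in\R$ and
$v\in V^{[m]}$, linear in $v$. For homogeneous $v$ we call $v(m)$ a
{\it letter} and put $\deg v(m)=\wt v-m-1$. A {\it word} is a product of
letters, possibly empty, and its {\it length} is the number of letters. For
a word $a$, let $\deg a$ be the sum of the degrees of its letters, and let
$\ell(a)$ be the sum of their absolute values.

Let $I$ be the left ideal spanned by the products $ab$ of words with
$\deg b<0$. A {\it relation} is either $\one(m)-\delta_{m,-1}$ or the formal
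difference of the two sides of (\ref{jacobi}) for homogeneous $u$ and $v$.
All terms of a relation have the same degree. If $R$ is a relation and
$a,b$ are words, then all but finitely many terms of $aRb$ lie in $I$. Let
$\widehat{W}$ be the quotient of $\mathcal{T}/I$ by the span of all the
elements $aRb$.

\begin{prop}\label{quotient}
If $\widehat{W}\ne0$, then there is an irreducible lower-bounded generalized
$g$-twisted $V$-module $W$, with $L_{W}(0)=\omega(1)$ and
$L_{W}(-1)=\omega(0)$.
\end{prop}
\pf
The space $\widehat{W}$ is graded by parity and by degree, and only
nonnegative degrees occur. Left multiplication by the letters therefore
satisfies the truncation condition, and it satisfies the relations by
construction. Let $D$ be the degree operator. Extend $\sigma$ to an
automorphism and $\Ng$ to a derivation of $\mathcal{T}$. Both descend to
$\widehat{W}$.

Let $\mathcal{A}$ be the algebra of operators generated by the letters, the
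parity operator, $D$, $\sigma$ and $\Ng$. Since $\widehat{W}$ is a nonzero
cyclic $\mathcal{A}$-module, it has a simple quotient $W$. By (\ref{jacobi})
with $l=0$ and (\ref{derivative}),
$$[\omega(1),v(m)]=((\wt v-m-1-\Ng)v)(m).$$
Hence $\omega(1)-D+\Ng$ is central in $\mathcal{A}$. As $W$ has countable
dimension, Dixmier's form of Schur's lemma shows that this operator is a
scalar $c$ on $W$. Thus $L_{W}(0)=c+D-\Ng$ and $g=\sigma e^{2\pi i\Ng}$ make
$W$ a lower-bounded generalized $g$-twisted module. A submodule is
$\Z_{2}$-graded and stable under the Jordan components of $L_{W}(0)$ and
$g$, so it is stable under $\mathcal{A}$. Therefore $W$ is irreducible.
\epfv

We say that a linear functional $\Phi$ on $\mathcal{T}$ {\it respects the
relations} if each series $\Phi(aRb)$, evaluated term by term, converges
absolutely to $0$.

\begin{prop}\label{unit}
Suppose that $\widehat{W}=0$. Then there are $\epsilon>0$ and a countable
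family of numbers $c_{\nu}$ and words $a_{\nu},b_{\nu}$, with
$d_{\nu}=\deg a_{\nu}=-\deg b_{\nu}>0$, having the following properties:
\begin{enumerate}
\item The words $a_{\nu}b_{\nu}$ have bounded length, and only finitely many
vectors of $V$ occur in their letters.
\item For all sufficiently large $T$,
$\sum_{\nu}|c_{\nu}|e^{\ell(a_{\nu}b_{\nu})-2Td_{\nu}}\le e^{-\epsilon T}$.
\item If $\Phi$ respects the relations, then
$\Phi(ab)=\sum_{\nu}c_{\nu}\Phi(aa_{\nu}b_{\nu}b)$ for all words $a,b$.
\end{enumerate}
\end{prop}
\pf
Modulo $I$, the element $1$ is a finite linear combination $Q$ of series
$a'Rb'$, which we may take to have degree $0$. Cut off the sums over $j$ in
these series so far out that every later term, split between its two letters
depending on $j$, has a right factor of negative degree. Then $1-Q$ consists
of these later terms and an element of $I$ of degree $0$. This gives a formal
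identity $1-Q=\sum_{\nu}c_{\nu}a_{\nu}b_{\nu}$, and Properties 1 and 3
follow.

In each of the finitely many infinite tails, the $j$-th term has
$d_{\nu}=j+O(1)$ and $\ell(a_{\nu}b_{\nu})=2j+O(1)$, and $c_{\nu}$ grows at
most polynomially in $j$. So
$A=\sum_{\nu}|c_{\nu}|e^{\ell(a_{\nu}b_{\nu})-3d_{\nu}}$ is finite, and the
$d_{\nu}$ have a lower bound $\epsilon>0$. For $2T\ge3$ the sum in Property 2
is at most $Ae^{-(2T-3)\epsilon}$, which proves that property.
\epfv

\section{Estimates for traces}

For the rest of the paper we also assume that $V$ is {\it strongly
generated} by a finite set $F$ of elements of positive weight. This means
that $V$ is spanned by the vectors
$\phi^{1}_{n_{1}}\cdots\phi^{k}_{n_{k}}\one$ with $\phi^{j}\in F$ and
$n_{j}<0$. We may take the elements of $F$ to be homogeneous. Note that
$V_{(0)}=\C\one$ and $V_{(n)}=0$ for $n<0$. The letter $C$ denotes positive
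constants that may change from line to line. They depend only on $V$, $g$
and the fixed vectors under discussion.

For $N\ge2$ let $V_{\le N}=\coprod_{n\le N}V_{(n)}$. The {\it truncated mode}
$\bar{v}_{n}$ is the operator on $V_{\le N}$ given by $v_{n}$ followed by the
projection to $V_{\le N}$. A {\it monomial} is a product of operators
$\bar{\phi}_{n}$ with $\phi\in F$, and its {\it order} is the sum of the
numbers $\wt\phi$ over its factors. The {\it size} of a linear combination is
the sum of the absolute values of its coefficients.

\begin{lemma}\label{modes}
For each homogeneous $v$ there is $C$ such that, for all $N\ge2$ and
$n\in\Z$, $\bar{v}_{n}$ is a linear combination of size at most $N^{C}$ of
monomials of order at most $\wt v$.
\end{lemma}
\pf
We use induction on $\wt v$, the case $v=\one$ being clear. By linearity we
may assume that $v=\phi_{l}u$ with $\phi\in F$, $l<0$ and $u$ homogeneous.
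Then $\wt\phi+\wt u\le\wt v$. Put $m=\lceil\wt\phi\rceil-1$. The Jacobi
identity for $V$ gives
$$v_{m+n}=\sum_{j\ge0}(-1)^{j}\binom{l}{j}
\big(\phi_{m+l-j}u_{n+j}\pm u_{n+l-j}\phi_{m+j}\big)
-\sum_{j=1}^{m}\binom{m}{j}(\phi_{l+j}u)_{m+n-j}.$$
Here $\phi_{m+l-j}$ raises weights by at least $j$, and $\phi_{m+j}$ lowers
them by at least $j$. So the identity remains true when every mode is
truncated, and then only $j\le N$ contributes to the first sum. The
coefficients are bounded by a power of $N$. Now apply the induction
hypothesis to $u$ and to $\phi_{l+j}u$ for $1\le j\le m$.
\epfv

The next lemma comes from the usual ordered spanning set (compare
\cite{KL}).

\begin{lemma}\label{dimension}
There is $C$ such that $\dim V_{\le h}\le e^{sh+C/s}$ for all $h\ge0$ and
$s>0$.
\end{lemma}
\pf
For $\phi,\psi\in F$ we have the supercommutator formula
\begin{equation}\label{commutator}
[\phi_{m},\psi_{n}]=\sum_{j\ge0}\binom{m}{j}(\phi_{j}\psi)_{m+n-j},
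\qquad \wt(\phi_{j}\psi)\le\wt\phi+\wt\psi-1.
\end{equation}
By Lemma \ref{modes} with $N$ large, the factors of a vector
$\phi^{1}_{n_{1}}\cdots\phi^{k}_{n_{k}}\one$ with $n_{j}\in\Z$ can therefore
be permuted, up to sign, modulo such vectors of smaller order. Nonnegative
modes annihilate $\one$. By induction on the order, $V$ is spanned by the
products of negative modes, arranged in a fixed ordering, applied to $\one$.
Hence
$$e^{-sh}\dim V_{\le h}\le\prod_{k\ge1}(1-e^{-sk/2})^{-|F|}
\le\exp\Big(-\frac{2|F|}{s}\int_{0}^{\infty}\log(1-e^{-x})\,dx\Big),$$
and the integral is finite.
\epfv

\begin{prop}\label{trace}
Let $B$ be a finite set of homogeneous vectors. There is $C$ such that, if
$N\ge2$ and $X$ is a weight-preserving product of $r\ge1$ truncated modes of
elements of $B$, then
$$\big|\tr_{V_{(n)}}Xg^{-1}\big|\le N^{Cr}\operatorname{rank}(X|_{V_{(n)}})
\qquad\text{for } n\le N.$$
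\end{prop}
\pf
In this proof we also allow $\Ng$ as a factor of a monomial, contributing $1$
to the order. Fix any norm on $V_{\le N}$. Let $\mu(d)$ be the maximum of
$\|E\one\|$ over the monomials $E$ of order at most $d$, with $\mu(d)=0$ for
$d<0$. We claim that
\begin{equation}\label{recursion}
\mu(d)\le\max\big(A_{N},\,N^{C}\mu(d-1)\big),
\end{equation}
where $A_{N}$ is independent of $d$, and $C$ is independent of $d$ and $N$.

A negative mode of a generator raises weights by at least $\frac12$. So only
finitely many monomials in negative modes are nonzero, and they account for
$A_{N}$. Any other monomial has the form
$E=E'\bar{x}\bar{x}_{1}\cdots\bar{x}_{k}$, where the $x_{j}$ are negative
modes and $x$ is $\Ng$ or some $\phi_{m}$ with $m\ge0$. Suppose that
$E\one\ne0$. Then no truncation takes effect, $k\le2N$, and in the second
case $m\le N+\wt\phi$. Since $x\one=0$,
$$xx_{1}\cdots x_{k}\one
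=\sum_{j=1}^{k}\pm x_{1}\cdots x_{j-1}[x,x_{j}]x_{j+1}\cdots x_{k}\one.$$
All intermediate weights on the right are at most $N$, because the $x_{j}$
raise weights. So we may truncate each factor. Expand $[x,x_{j}]$ by
(\ref{commutator}) or by $[\Ng,\psi_{n}]=(\Ng\psi)_{n}$, and apply Lemma
\ref{modes} to the finitely many vectors $\phi_{j}\psi$ and $\Ng\psi$. The
order drops by at least $1$, and the resulting combination has size at most
$N^{C}$. This proves (\ref{recursion}).

It follows that $\mu(d)\le A_{N}N^{Cd}$. Finitely many vectors $E\one$ span
$V_{\le N}$, so a monomial of order $d$ has operator norm at most
$A'_{N}N^{Cd}$, with $A'_{N}$ independent of $d$. By Lemma \ref{modes},
$$\|(X\Ng^{j})^{k}\|\le A'_{N}N^{Ck(r+j)}\qquad\text{for } j\ge0,\ k\ge1.$$
Taking $k$-th roots and letting $k\to\infty$ removes $A'_{N}$. Thus the
spectral radius of $X\Ng^{j}$ is at most $N^{C(r+j)}$. Put
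$X'=X\sigma^{-1}$. The same bound holds for $X'\Ng^{j}$, because the powers of
$\sigma$ are bounded and $\sigma$ commutes with $X\Ng^{j}$ up to a scalar of
absolute value $1$.

Choose $q$ with $\Ng^{q+1}B=0$. Then $(\operatorname{ad}\Ng)^{qr+1}X'=0$, so
$X'$ maps $\ker\Ng^{k}$ into $\ker\Ng^{k+qr}$. For $j>qr$ the operator
$X'\Ng^{j}$ therefore maps $\ker\Ng^{k}$ into $\ker\Ng^{k-1}$ for every
$k\ge1$, and is nilpotent. Hence
$$\tr_{V_{(n)}}Xg^{-1}=\sum_{j=0}^{qr}\frac{(-2\pi i)^{j}}{j!}
\tr_{V_{(n)}}X'\Ng^{j}.$$
A trace is at most the rank times the spectral radius in absolute value, and
the result follows.
\epfv

\section{Genus-one correlation functions}

In this section we construct the correlation functions on the torus and bound
them in terms of the number of points. By Lemma \ref{dimension},
$$Z(t)=\sum_{N\in\N/2}e^{-tN}\tr_{V_{(N)}}g^{-1}$$
is holomorphic for $\Re(t)>0$. It is a power series in $e^{-t/2}$ with
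constant term $1$.

For homogeneous $v$, write $Y(e^{zL(0)}v,e^{z})=\sum_{n}o_{n}(v)e^{nz}$, so
that $o_{n}(v)$ raises weights by $n$. Following Zhu \cite{Z}, put
$Y[v,z]=Y(e^{zL(0)}v,e^{z}-1)$. Consider
\begin{equation}\label{SN}
S_{N}(v_{1},z_{1};\dots;v_{r},z_{r})=\sum_{n_{1}+\cdots+n_{r}=0}
e^{n\cdot z}\,\tr_{V_{(N)}}o_{n_{1}}(v_{1})\cdots o_{n_{r}}(v_{r})g^{-1}.
\end{equation}
We use the rationality, commutativity and associativity of products of vertex
operators on $V$ \cite{FHL}. They show that (\ref{SN}) converges for
$\Re(z_{1})>\cdots>\Re(z_{r})$ and continues to a meromorphic function on
$\C^{r}$, with the following properties:
\begin{itemize}
\item[(a)] Permuting the pairs $(v_{j},z_{j})$ changes it only by the usual
sign for odd vectors.
\item[(b)] A pair $(\one,z_{j})$ may be deleted.
\item[(c)] Its Laurent expansion in $z_{1}-z_{2}$ is obtained by replacing the
first two pairs by $(Y[v_{1},z_{1}-z_{2}]v_{2},z_{2})$.
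\end{itemize}

Let the $v_{j}$ belong to a finite set $B$ of homogeneous vectors. Choose an
even $M\ge2$ such that $u_{n}v=0$ for $u,v\in B$ and $n\ge M$, and put
$$P(z)=\prod_{j<k}\sinh^{M}\frac{z_{j}-z_{k}}{2}.$$
By weak commutativity, $PS_{N}$ is a finite sum
$\sum_{n}c_{N,n}e^{n\cdot z}$. Up to sign, its coefficients can be computed by
multiplying $P$ by the series (\ref{SN}) with the pairs taken in any order.

\begin{prop}\label{torus}
Let $0<s=\Re(t)\le1$. The series $S=\sum_{N}e^{-tN}S_{N}$ converges to a
meromorphic function on
$\Omega=\{z\in\C^{r}:|\Re(z_{j}-z_{k})|<s\text{ for all }j,k\}$. This function
continues to $\C^{r}$, with poles only where
$z_{j}-z_{k}\in2\pi i\Z+t\Z$ for some $j\ne k$. It has properties
{\rm (a)--(c)} and satisfies
\begin{equation}\label{period}
S(gv_{1},z_{1}+t;v_{2},z_{2};\dots)
=(-1)^{|v_{1}|}S(v_{1},z_{1};v_{2},z_{2};\dots).
\end{equation}
Moreover, there is $C$, depending on $B$ but not on $r\ge1$ or $t$, such that
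\begin{equation}\label{bound}
|PS|\le e^{C/s}(2r/s)^{Cr^{2}}
\qquad\text{whenever all } |\Re(z_{j}-z_{k})|\le(1-1/r)s.
\end{equation}
\end{prop}
\pf
Put $K=Mr^{2}$. We have $P=\sum_{p}P_{p}e^{p\cdot z}$, where
$\sum_{p}|P_{p}|\le1$ and each exponent satisfies $\sum_{j}p_{j}=0$ and
$\sum_{j}|p_{j}|\le K$. To estimate $c_{N,n}$, renumber the pairs so that
$n_{1}\ge\cdots\ge n_{r}$. Then
$$c_{N,n}=\pm\sum_{p}P_{p}\,
\tr_{V_{(N)}}o_{n_{1}-p_{1}}(v_{1})\cdots o_{n_{r}-p_{r}}(v_{r})g^{-1}.$$
The sums $n_{j}+\cdots+n_{r}$ are all nonpositive, and the least of them is
$-d$, where $d=\frac12\sum_{j}|n_{j}|$. So each product passes only through
weights at most $N+K$, and it passes through some weight at most $h=N+K-d$.
Thus $c_{N,n}=0$ if $h<0$. Otherwise Proposition \ref{trace} and Lemma
\ref{dimension} give
$$|c_{N,n}|\le(h+d)^{Cr}\dim V_{\le h}\le(h+d)^{Cr}e^{sh/2+C/s}.$$

Suppose that all $|\Re(z_{j}-z_{k})|\le(1-\delta)s$, where $0<\delta\le1$. Then
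$|e^{n\cdot z-tN}|\le e^{sK-sh-\delta sd}$. At most $(4d+1)^{r}$ vectors $n$
have a given $d$. Hence
\begin{align*}
\sum_{N,n}|c_{N,n}e^{n\cdot z-tN}|
&\le e^{K+C/s}\sum_{h,d\in\N/2}(h+d+2)^{Cr}e^{-\delta s(h+d)/2}\\
&\le e^{K+C/s}\Big(\frac{2r}{\delta s}\Big)^{Cr}.
\end{align*}
So the series for $PS$ converges locally uniformly on $\Omega$, and (a)--(c)
pass to the sum. Taking $\delta=1/r$ gives (\ref{bound}).

Now let $\Re(z_{1})>\cdots>\Re(z_{r})>\Re(z_{1}-t)$, and substitute (\ref{SN})
into $S$. In terms of the intermediate weights
$N_{j}=N+n_{j+1}+\cdots+n_{r}$,
$$n\cdot z-tN=-\sum_{j<r}N_{j}(z_{j}-z_{j+1})-N_{r}(z_{r}-z_{1}+t).$$
The traces grow subexponentially in $\max_{j}N_{j}$, by Lemma \ref{dimension}
and Proposition \ref{trace}. So the multiple series converges absolutely, and
we may move $o_{n_{1}}(v_{1})$ around each trace. This gives
$$S(gv_{1},z_{1};v_{2},z_{2};\dots;v_{r},z_{r})
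=S(v_{2},z_{2};\dots;v_{r},z_{r};v_{1},z_{1}-t).$$
Since $S=0$ unless the total parity is even, (a) and analytic continuation
yield (\ref{period}) whenever both of its points lie in $\Omega$. By (a), the
same holds in each variable.

The translates of the convex set $\Omega$ by $t\Z^{r}$ cover $\C^{r}$, and we
define $S$ on them by (\ref{period}). It suffices to check consistency at
points whose coordinates have real parts distinct modulo $s$. The translates
of such a point $z$ that lie in $\Omega$ correspond to the sets of $r$
consecutive elements of $\bigcup_{j}(\Re(z_{j})+s\Z)$. Any two of them are
joined within $\Omega$ by steps $z_{j}\mapsto z_{j}\pm t$, so the definitions
agree. The poles in $\Omega$ lie among the zeros of $P$, which gives the
assertion about poles. Properties (a)--(c) persist by analytic continuation.
\epfv

\section{Existence of irreducible twisted modules}

In this section we read the functions $S$ as $g$-twisted correlation functions
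on a long annulus and prove the theorem.

We need Zhu's operator
$L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n)$. It commutes with $g$,
annihilates $\one$, preserves parity, and is diagonalizable on each
$V_{\le N}$ with eigenvalues in $\N/2$. It is the grading operator for
$Y[\cdot,z]$ (Theorem 4.2.1 of \cite{Z}; see \cite{DZ} for superalgebras).
That is, for $\lambda\ne0$ with a chosen square root,
\begin{equation}\label{scale}
\lambda^{L[0]}Y[u,w]v=Y[\lambda^{L[0]}u,\lambda w]\lambda^{L[0]}v.
\end{equation}

\begin{prop}\label{functional}
Let $|\arg t|\le\pi/3$ and $T=1/|t|\ge4$. There is a linear functional
$\Phi_{t}$ on $\mathcal{T}$ that respects the relations and has
$\Phi_{t}(1)=Z(t)$. For each finite set $B$ of homogeneous vectors there is
$C$, independent of $t$, such that
\begin{equation}\label{gain}
|\Phi_{t}(ab)|\le e^{\ell(ab)-2Td}\,e^{CT}(rT)^{Cr^{2}}
\end{equation}
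for all words $a,b$ in letters $v(m)$, $v\in B$, of total length $r\ge1$ and
with $\deg a=-\deg b=d$.
\end{prop}
\pf
Note that $1/(2T)\le s=\Re(t)\le1/4$. Put $\lambda=t/2\pi i$ and
$$G(v_{1},y_{1};\dots;v_{r},y_{r})
=S\big(\lambda^{L[0]}y_{1}^{-L(0)}v_{1},\lambda\log y_{1};\dots;
\lambda^{L[0]}y_{r}^{-L(0)}v_{r},\lambda\log y_{r}\big).$$
This is a multivalued function of points $y_{j}$ in the annulus
$e^{-2T}<|y|<e^{2T}$. It has properties (a) and (b). Its only poles are at
$y_{j}=y_{k}$, because $|\Re(2\pi i/\lambda)|\ge2\pi^{2}T>4T$. We have
$$Y[y_{1}^{-L(0)}u,\log(y_{1}/y_{2})]\,y_{2}^{-L(0)}v
=y_{2}^{-L(0)}Y(u,y_{1}-y_{2})v.$$
So (c) and (\ref{scale}) give the expansion
\begin{equation}\label{ope}
G(u,y_{1};v,y_{2};\dots)=G(Y(u,y_{1}-y_{2})v,y_{2};\dots)
\end{equation}
for $\log y_{1}$ near $\log y_{2}$. By (\ref{period}), $G$ is unchanged when
$2\pi i$ is added to $\log y_{j}$ and $v_{j}$ is replaced by $gv_{j}$; the sign
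in (\ref{period}) cancels the one from $y_{j}^{-L(0)}$.

Consequently the integrand in
$$\Phi_{t}\big(v_{1}(m_{1})\cdots v_{r}(m_{r})\big)
=\oint\frac{dy_{1}}{2\pi i}\cdots\oint\frac{dy_{r}}{2\pi i}\,
G\big(y_{1}^{m_{1}+\Ng}v_{1},y_{1};\dots;y_{r}^{m_{r}+\Ng}v_{r},y_{r}\big)$$
is single-valued. We integrate over circles $|y_{1}|>\cdots>|y_{r}|$ in the
annulus, and the result does not depend on their radii. For $r=0$ we get
$\Phi_{t}(1)=Z(t)$.

The relations $\one(m)-\delta_{m,-1}$ are respected by (b). For
(\ref{jacobi}), take the integrand of a word $a\,u(m)v(n)\,b$, call the two
middle variables $y$ and $y'$, and multiply by $(y-y')^{l}$. Integrate $y$ over
a circle just outside that of $y'$, and subtract the integral over a circle
just inside. The two binomial expansions of $(y-y')^{l}$ converge absolutely
and uniformly on these contours, and they give the left-hand side of
(\ref{jacobi}). The difference of the two integrals is also the residue at
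$y=y'$. This gives the right-hand side, by (\ref{ope}), the expansion
$$y^{m+\Ng}=\sum_{j\ge0}(y-y')^{j}(y')^{m-j+\Ng}\binom{m+\Ng}{j},$$
and the fact that $(y')^{\Ng}$ is an automorphism of $V$.

To prove (\ref{gain}), write $ab=v_{1}(m_{1})\cdots v_{r}(m_{r})$. Take
$\log|y_{j}|=T+1-j/r$ for the letters of $a$, and $\log|y_{j}|=-T-j/r$ for
those of $b$. Put $w_{j}=\log y_{j}$ and $z_{j}=\lambda w_{j}$. Then
$\Phi_{t}(ab)$ is the average over these circles of
$$\Big(\prod_{j}y_{j}^{-\deg v_{j}(m_{j})}\Big)\,
S\big(\lambda^{L[0]}e^{w_{1}\Ng}v_{1},z_{1};\dots;
\lambda^{L[0]}e^{w_{r}\Ng}v_{r},z_{r}\big).$$
The degrees are real, so the first factor has absolute value at most
$e^{\ell(ab)-2Td}$.

At each point we are free to choose the logarithms $w_{j}$, that is, to change
the $z_{j}$ by multiples of $t$. Any $r$ points on a circle of length $s$ leave
a gap of length at least $s/r$. So we can place all the $\Re(z_{j})$ in a
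subinterval of $[0,2s]$ of length $(1-1/r)s$. Write
$z_{j}=\lambda\log|y_{j}|+\theta_{j}t$ with $\theta_{j}$ real. The first term
has absolute value at most $1/\pi$, and
$|\theta_{j}t|\le2|\Re(\theta_{j}t)|\le4s+2/\pi$. Hence
$$|z_{j}|\le2,\qquad |w_{j}|\le4\pi T,\qquad
\frac{1}{2\pi rT}\le|z_{j}-z_{k}|\le4\quad(j\ne k).$$
In particular $|P(z)|\ge(rT)^{-Cr^{2}}$. The vectors
$\lambda^{L[0]}e^{w_{j}\Ng}v_{j}$ lie in a fixed space $V_{\le N}$, and their
coordinates in a fixed homogeneous basis are at most $T^{C}$ in absolute value.
Applying (\ref{bound}) with this basis, we bound the second factor by
$e^{CT}(rT)^{Cr^{2}}$.
\epfv

\begin{thm}\label{main}
Let $V$ be a nonzero vertex operator superalgebra strongly generated by
finitely many elements of positive weight. Let $g$ be an automorphism of $V$
whose eigenvalues have absolute value $1$. Then there exists an irreducible
lower-bounded generalized $g$-twisted $V$-module.
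\end{thm}
\pf
By Proposition \ref{quotient}, it suffices to show that $\widehat{W}\ne0$.
Suppose that $\widehat{W}=0$. Take the data of Proposition \ref{unit}, and let
$r_{0}\ge1$ bound the lengths of the words $a_{\nu}b_{\nu}$. Let
$|\arg t|\le\pi/3$, with $T=1/|t|$ large. We apply Property 3 of that
proposition $k$ times to $\Phi_{t}$, and then use (\ref{gain}) and Property 2:
\begin{align*}
|Z(t)|&\le\sum_{\nu_{1},\dots,\nu_{k}}|c_{\nu_{1}}\cdots c_{\nu_{k}}|\,
\big|\Phi_{t}(a_{\nu_{1}}\cdots a_{\nu_{k}}b_{\nu_{k}}\cdots b_{\nu_{1}})\big|\\
&\le e^{-\epsilon kT}e^{CT}(r_{0}kT)^{Cr_{0}^{2}k^{2}}.
\end{align*}
With $k=\lceil T^{1/2}\rceil$, this is at most
$\exp(-\epsilon T^{3/2}+CT\log T)$.

Thus the holomorphic function $f(\zeta)=Z(\zeta^{-2/3})$ satisfies
$|f(\zeta)|\le e^{-\epsilon|\zeta|/2}$ on some half plane $\Re(\zeta)\ge R>0$.
It is bounded there, and
$$\int_{\R}\frac{\log|f(R+iy)|}{1+y^{2}}\,dy=-\infty.$$
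By Jensen's inequality for the half plane, a bounded holomorphic function with
this property is identically $0$. Hence $Z=0$. This is impossible, since $Z$
has constant term $1$.
\epfv

\begin{cor}
Let $V$ and $g$ be as in Theorem \ref{main}, with $V$ a vertex operator
algebra. Then $A_{g}(V)\ne0$. If $g$ has finite order and $A_{g}(V)$ is finite
dimensional, then $V$ has an irreducible ordinary $g$-twisted module.
\end{cor}
\pf
The degree $0$ subspace of the module constructed above is a nonzero unital
$A_{g}(V)$-module (\cite{DLM1}, \cite{HY}). For $g$ of finite order, Theorem
9.1 of \cite{DLM1} gives an irreducible ordinary $g$-twisted module whenever
$A_{g}(V)$ is nonzero and finite dimensional.
\epfv

\begin{rema}
{\rm The hypothesis on $V$ passes to nonzero quotients. It holds, for example,
for the universal and simple affine vertex operator algebras and principal
$W$-algebras at every noncritical level. Positivity of the weights cannot be
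omitted: if $U$ satisfies the hypothesis, then the algebra $U\oplus U$ of
Proposition \ref{counter} needs only the further generator $\eta$, of weight
$0$. We do not claim that the conformal vector, the finiteness of $F$ or the
condition on the eigenvalues of $g$ is necessary, but our proof uses all
three.}
\end{rema}

\end{document}
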